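\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\TH}{\operatorname{TCH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The symbol length of traces and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the trace of a symbol of degree $n$ in the de Rham or the de Rham-Witt complex, along a separable field extension of degree $e$, is a sum of $n(e-1)+1$ symbols, and that this number is optimal. In Milnor $K$-theory, we show that the corresponding number lies between $(n-1)(e-1)+1$ and $e^{1+\log_2(n-1)}$. We determine it for $e \le 3$, and for extensions of degree $p$ of $p$-special fields. Applications to Kato-Milne cohomology, Galois cohomology and additive $0$-cycles are given.
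\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{Motivation}
The Milnor $K$-groups of a field, its modules of differential forms and its Kato-Milne cohomology groups are all generated by symbols. They also have transfer maps for finite field extensions. The transfer of a symbol is in general not a symbol. So whenever a computation is moved to a finite extension and back, one meets the following problem: \emph{how many symbols are needed to write the transfer of one symbol along an extension of degree $e$?}

For symbols with two entries, the answer is classical. Rosset and Tate \cite{RT} showed by a Euclidean algorithm that $e$ symbols suffice in $K_2$. Mammone and Merkurjev \cite{MM} obtained the analogue for $p$-algebras in characteristic $p$. Such bounds are a standard tool in the study of symbol length in Brauer groups (see e.g. \cite{ACMU}).

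With three or more entries, the Euclidean algorithm branches. The method of Bass and Tate \cite{BT} still gives a finite bound. But one step of it replaces a single transfer of degree $e$ by several transfers of degree $e-1$, and the bound obtained by iterating this step is exponential in $e$. To our knowledge, neither the optimal bound nor its order of growth in $e$ was known in any of the three theories.

\subsection{The main results}
We solve this problem completely for the traces of differential forms and de Rham-Witt forms along separable extensions. A \emph{symbol} in the module $\Omega^n_F$ of absolute differential forms of a field $F$ is a form $a\, db_1 \wedge \cdots \wedge db_n$ with $a, b_i \in F$. Equivalently, it is a form $a \dlog b_1 \wedge \cdots \wedge \dlog b_n$ with $a\in F$ and $b_i \in F^\times$. In characteristic $p>0$, a symbol in $W_m\Omega^n_F$ is a form $a\, db_1 \wedge \cdots \wedge db_n$ with $a, b_i \in W_m(F)$.

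\begin{thm}\label{thm:Main-1}
Let $n, e, m \ge 1$ be integers.
\begin{enumerate}
\item Let $L/F$ be a separable field extension of degree $e$. Then the trace of every symbol in $\Omega^n_L$ is a sum of $n(e-1)+1$ symbols in $\Omega^n_F$. In positive characteristic, the same holds for $W_m\Omega^n$.
\item Let $L_0/F_0$ be any separable field extension of degree $e$. Then there are a purely transcendental extension $F/F_0$ and a symbol over $L = L_0 \otimes_{F_0} F$ whose trace is not a sum of fewer symbols. This holds for $\Omega^n$ and, in positive characteristic, for $W_m\Omega^n$.
\end{enumerate}
\end{thm}

The generic trace is a sum of only $e$ symbols over the Galois closure of $L$. The additional $(n-1)(e-1)$ symbols are thus the exact cost of descending to $F$.

For Milnor $K$-theory, we let
\begin{equation}\label{eqn:T}
T_n(e) = \sum_{j=1}^{e} (n-1)^{\lfloor \log_2 j \rfloor} \ \le \ e^{1 + \log_2(n-1)} \qquad (n \ge 2).
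\end{equation}

\begin{thm}\label{thm:Main-2}
Let $n \ge 2$ and $e \ge 1$ be integers.
\begin{enumerate}
\item Let $L/F$ be an arbitrary field extension of degree $e$. Then the norm of every symbol in $K^M_n(L)$ is a sum of $T_n(e)$ symbols in $K^M_n(F)$.
\item If moreover $F$ has no extension of degree strictly between $1$ and $e$, then $(n-1)(e-1)+1$ symbols suffice.
\item Let $L_0/F_0$ be any separable field extension of degree $e$. Then there are a purely transcendental extension $F/F_0$ and a symbol over $L = L_0 \otimes_{F_0} F$ whose norm is not a sum of fewer than $(n-1)(e-1)+1$ symbols. This remains true over every separable algebraic extension $F'/F$ for which $L \otimes_F F'$ is a field. In characteristic $p>0$, it is true even modulo $p$.
\end{enumerate}
\end{thm}

We have $T_2(e) = e$, $T_n(2) = n$ and $T_n(3) = 2n-1$. Hence (1) contains the bound of Rosset and Tate, and it is optimal for every $n$ when $e \le 3$. For $n \ge 3$ and $e \ge 4$, the bounds in (1) and (3) differ, and we do not determine the optimal bound for Milnor $K$-theory over general fields.

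\subsection{Applications}
Theorem~\ref{thm:Main-1} implies that the maximal symbol length of the corestriction of a symbol in Kato-Milne cohomology, along separable extensions of degree $e$, grows linearly in $e$. This extends the result of \cite{MM} to all cohomological degrees, up to a constant. The theorem also gives the exact number of rational points needed to represent a separable closed point of degree $e$ in the additive Chow group of Bloch and Esnault.

From Theorem~\ref{thm:Main-2}, we deduce the optimal bound for the extensions of degree $p$ of $p$-special fields, which is the setting of the Bass-Tate lemma. We also show that the lower bound $(n-1)(e-1)+1$ holds in the Galois cohomology of fields of characteristic zero, at every prime. These statements are proven in \S\ref{sec:Appln}.

\subsection{Outline of proofs}
For both upper bounds, we reduce to a simple extension $L = F(\theta)$ whose generator is one of the entries of the symbol. The other entries are then polynomials in $\theta$.

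For differential forms, we show that the symbol is a multiple of the value at $\theta$ of a polynomial of degree at most $n(e-1)$ with coefficients in $\Omega^n_F$. The key point is that the value of this polynomial at any constant is again a symbol. Lagrange interpolation then gives a closed formula for the trace. This is the evaluation-interpolation method for multiplying polynomials, which goes back to Toom \cite{Toom}.

For Milnor $K$-theory, we use the reciprocity law on $\mathbb{P}^1$, as in \cite{BT} and \cite{RT}. We first write each entry as a quotient of two polynomials of half the degree, so that the recursion has depth $\log_2 e$ instead of $e$. Halving arguments of this kind were used by Becher \cite{Becher}, following Leep, to bound the degrees of generators of $K^M_*(L)$ over $K^M_*(F)$.

The lower bounds come from the rank of the alternating form $\Tr_{L/F} \circ \det$. We estimate it by adapting the substitution argument which shows that multiplication in a field extension of degree $e$ has bilinear complexity at least $2e-1$ (see \cite{FZ}, \cite{Winograd}). To reach the sharp bound in Theorem~\ref{thm:Main-1}, we apply this estimate to the exterior derivative of the trace.

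We collect the basic facts on traces and norms in \S\ref{sec:Prelim}. The upper bounds are proven in \S\ref{sec:Interp} and \S\ref{sec:Milnor}, and the lower bounds in \S\ref{sec:Lower}.

\section{Symbols, traces and norms}\label{sec:Prelim}
In this section, we fix our notations and recall the properties of the transfer maps that we need.

\subsection{Conventions}
All rings are commutative. We write $\Omega^\bullet_A$ for the de Rham complex of a ring $A$ over $\mathbb{Z}$. An element $c \in A$ is a \emph{constant} if $dc = 0$. The constants of an infinite field $F$ form an infinite subfield, since they include $\mathbb{Q}$ in characteristic zero and $F^p$ in characteristic $p$.

In all groups that we consider, an integral multiple of a symbol is a symbol. In particular, so is $0$. We let $\ell(\alpha)$ denote the least number of symbols whose sum is $\alpha$.

\subsection{The trace of differential forms}\label{sec:Trace}
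Let $B$ be a finite \'etale $A$-algebra. Then $\Omega^n_B = B \otimes_A \Omega^n_A$, and the trace $\Tr \colon \Omega^n_B \to \Omega^n_A$ is the map $\Tr_{B/A} \otimes {\rm Id}$. It is transitive and commutes with base change.

Let $L/F$ be a finite separable field extension with Galois closure $M$. The map $\Omega^n_F \to \Omega^n_M$ is injective, and
\begin{equation}\label{eqn:split}
\Tr(\omega)_M = \sum_{\iota \colon L \to M} \iota(\omega),
\end{equation}
where $\iota$ runs through the $F$-embeddings. It follows that $\Tr$ commutes with $d$.

Suppose that $F$ has characteristic $p>0$. The ring $W_m(F)$ is local, with nilpotent maximal ideal and residue field $F$, and it is killed by $p^m$. The ring $W_m(L)$ is \'etale over it, and $W_m(L) \otimes_{W_m(F)} F = L$ (see \cite[0.1.5.8]{Illusie}). Hence $W_m(L)$ is free of rank $[L:F]$. The complex $W_m\Omega^\bullet_F$ is a quotient of the differential graded algebra $\Omega^\bullet_{W_m(F)}$, and
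\[
W_m\Omega^n_L = W_m(L) \otimes_{W_m(F)} W_m\Omega^n_F
\]
by \cite[I.1.14]{Illusie}. The trace on $W_m\Omega^n_L$ is $\Tr_{W_m(L)/W_m(F)} \otimes {\rm Id}$. It is therefore compatible with the traces on the source and the target of the maps
\begin{equation}\label{eqn:dRW}
\Omega^n_{W_m(L)} \twoheadrightarrow W_m\Omega^n_L \twoheadrightarrow \Omega^n_L.
\end{equation}
Both maps take symbols to symbols.

\subsection{The norm in Milnor $K$-theory}\label{sec:Norm}
For a discretely valued field with uniformizer $u$, we normalize the residue map by $\partial\{u, y_1, \ldots, y_n\} = \{\bar y_1, \ldots, \bar y_n\}$ for units $y_i$. We use the following properties of the norm maps of Bass-Tate and Kato (see \cite[\S\S 7.2--7.4]{GS}).
\begin{enumerate}
\item[(N1)] One has $\Nm_{L/F}(\alpha_L \cdot \beta) = \alpha \cdot \Nm_{L/F}(\beta)$.
\item[(N2)] For $\xi \in K^M_{n+1}(F(t))$, one has $\sum_Q \Nm_{F(Q)/F}(\partial_Q \xi) = 0$, where $Q$ runs through the closed points of $\mathbb{P}^1_F$.
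\item[(N3)] For a finite extension $K'/K$ of complete discretely valued fields with residue extension $L/F$, one has $\partial \circ \Nm_{K'/K} = \Nm_{L/F} \circ \partial$.
\item[(N4)] For $L/F$ separable, the norm commutes with base change. In particular, it satisfies the analogue of \eqref{eqn:split}.
\end{enumerate}
By (N4) and \eqref{eqn:split}, the map $\dlog \colon K^M_n \to \Omega^n$ satisfies
\begin{equation}\label{eqn:dlog}
\dlog \circ\, \Nm_{L/F} = \Tr \circ \dlog
\end{equation}
when $L/F$ is separable.

\begin{lem}\label{lem:residue}
Let $(K,v)$ be a discretely valued field and let $n \ge 1$. Then the residue of a symbol $\{a_0, \ldots, a_n\} \in K^M_{n+1}(K)$ is a symbol. It is zero if some $a_i$ is a unit with residue class $1$.
\end{lem}

\begin{proof}
Since $\{a, -a\} = 0$, the symbol does not change if we replace $a_j$ by $a_j(-a_i)^k$, where $i \ne j$ and $k \in \mathbb{Z}$. A permutation of the entries changes it at most by a sign. Applying the Euclidean algorithm to the integers $v(a_i)$, we can thus assume that $a_1, \ldots, a_n$ are units. The residue is then $v(a_0)\{\bar a_1, \ldots, \bar a_n\}$. The second assertion follows from the formula $\partial(\{a\}\cdot \beta) = -\{\bar a\} \cdot \partial(\beta)$ for a unit $a$.
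\end{proof}

\begin{lem}\label{lem:special}
Let $K'/K$ be a finite extension of complete discretely valued fields having a common uniformizer $u$, with residue extension $L/F$. Let $\wt{x}_1, \ldots, \wt{x}_n$ be units of $K'$ with residue classes $x_1, \ldots, x_n$. Then
\[
\ell(\Nm_{L/F}\{x_1, \ldots, x_n\}) \le \ell(\Nm_{K'/K}\{\wt{x}_1, \ldots, \wt{x}_n\}).
\]
The same holds for the lengths modulo any integer.
\end{lem}

\begin{proof}
The homomorphism $\alpha \mapsto \partial(\{u\} \cdot \alpha)$ from $K^M_n(K)$ to $K^M_n(F)$ takes symbols to symbols by Lemma~\ref{lem:residue}. By (N1) and (N3), it takes the norm on the right to the norm on the left.
\end{proof}

\section{An interpolation formula for the trace}\label{sec:Interp}
The goal of this section is to prove Theorem~\ref{thm:Main-1}(1). We first give a formula for the trace along a simple \'etale extension of an arbitrary ring. We then apply it to fields and to their rings of Witt vectors.

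\subsection{Simple extensions}
Let $A$ be a ring, and let $P \in A[t]$ be a monic polynomial of degree $e \ge 1$ such that $B = A[t]/(P)$ is \'etale over $A$. Let $\theta \in B$ be the class of $t$, so that $P'(\theta) \in B^\times$. Let $n \ge 1$ and $r = n(e-1)+1$. Suppose that we are given constants $s_1, \ldots, s_r \in A$ with $s_i - s_j \in A^\times$ for $i \ne j$. We let
\[
\Lambda_j(t) = \prod_{i \ne j} \frac{t - s_i}{s_j - s_i} \in A[t].
\]

\begin{prop}\label{prop:formula}
Let $a \in B$, and let $f_2, \ldots, f_n \in A[t]$ have degrees less than $e$. Then
\[
\Tr\big(a\, d\theta \wedge d(f_2(\theta)) \wedge \cdots \wedge d(f_n(\theta))\big)
= \sum_{j=1}^{r} \mu_j \, d(P(s_j)) \wedge d(f_2(s_j)) \wedge \cdots \wedge d(f_n(s_j)),
\]
where $\mu_j = -\Tr_{B/A}\big(a\Lambda_j(\theta)/P'(\theta)\big)$.
\end{prop}

\begin{proof}
For $f = \sum_i c_i t^i \in A[t]$, we let $\delta f = \sum_i (dc_i)\, t^i \in \Omega^1_A[t]$. For $x$ in $A$ or in $B$, the Leibniz rule gives
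\begin{equation}\label{eqn:Leibniz}
d(f(x)) = f'(x)\, dx + (\delta f)(x).
\end{equation}
We consider the polynomial
\[
\Phi = \delta P \wedge \delta f_2 \wedge \cdots \wedge \delta f_n \in \Omega^n_A[t].
\]
Since $P$ is monic, each of its $n$ factors has degree at most $e-1$. Hence $\deg \Phi \le r-1$. The Vandermonde matrix of $s_1, \ldots, s_r$ is invertible over $A$, so that Lagrange interpolation is valid for polynomials with coefficients in any $A$-module. We get
\begin{equation}\label{eqn:Lagrange}
\Phi(t) = \sum_{j=1}^r \Lambda_j(t)\, \Phi(s_j).
\end{equation}

We now compute $\Phi(s_j)$ and $\Phi(\theta)$. Since $ds_j = 0$, it follows from \eqref{eqn:Leibniz} that
\[
\Phi(s_j) = d(P(s_j)) \wedge d(f_2(s_j)) \wedge \cdots \wedge d(f_n(s_j)).
\]
Applying \eqref{eqn:Leibniz} to $P(\theta) = 0$, we get $d\theta = -(\delta P)(\theta)/P'(\theta)$. Since $d\theta \wedge d\theta = 0$, we obtain
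\[
d\theta \wedge d(f_2(\theta)) \wedge \cdots \wedge d(f_n(\theta))
= d\theta \wedge (\delta f_2)(\theta) \wedge \cdots \wedge (\delta f_n)(\theta)
= -\frac{\Phi(\theta)}{P'(\theta)}.
\]
By \eqref{eqn:Lagrange}, the form whose trace we want is therefore
\[
-\sum_{j=1}^r \frac{a \Lambda_j(\theta)}{P'(\theta)} \otimes \Phi(s_j) \in B \otimes_A \Omega^n_A.
\]
We conclude by applying $\Tr_{B/A} \otimes {\rm Id}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Main-1}(1)}
If $F$ is finite, then $\Omega^n_F$ and $W_m\Omega^n_F$ vanish. We can thus assume that $F$ is infinite. Let $\sigma = a\, db_1 \wedge \cdots \wedge db_n$ be a symbol.

\textbf{Case 1:} $\sigma \in \Omega^n_L$. Let $L' = F(b_1, \ldots, b_n)$. The trace of $\sigma$ to $L'$ is the symbol $\Tr_{L/L'}(a)\, db_1 \wedge \cdots \wedge db_n$. Since the asserted bound increases with $e$, we can assume that $L = L'$.

We look for constants $c_2, \ldots, c_n \in F$ such that $\theta = b_1 + c_2b_2 + \cdots + c_nb_n$ generates $L$. For two distinct $F$-embeddings $\iota, \iota'$ of $L$ into its Galois closure, the difference $\iota(\theta) - \iota'(\theta)$ is a nonzero polynomial in the $c_i$. As there are infinitely many constants, we can choose the $c_i$ so that none of these differences vanishes. We then have $L = F(\theta)$ and $\sigma = a\, d\theta \wedge db_2 \wedge \cdots \wedge db_n$. We write $b_i = f_i(\theta)$ with $\deg f_i < e$, and apply Proposition~\ref{prop:formula} with any $r$ distinct constants of $F$.

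\textbf{Case 2:} $\sigma \in W_m\Omega^n_L$. Let $A = W_m(F)$, $B = W_m(L)$ and $q = p^m$. By \eqref{eqn:dRW}, it suffices to treat the symbol $a\, db_1 \wedge \cdots \wedge db_n$ of $\Omega^n_B$. Since $q = 0$ in $A$, all $q$-th powers in $A$ and in $B$ are constants.

Let $z$ generate $L$ over $F$, and let $\bar b_1 \in L$ be the residue class of $b_1$. The conjugates of $z^q$ are pairwise distinct. Hence $\bar b_1 + (\lambda z)^q$ generates $L$ for all but finitely many $\lambda \in F$. We fix such a $\lambda$ and let $\theta = b_1 + [\lambda z]^q$, where $[-]$ is the Teichm\"uller lift. Then $d\theta = db_1$. By Nakayama's lemma, $1, \theta, \ldots, \theta^{e-1}$ is a basis of the free $A$-module $B$. It follows that $B = A[t]/(P)$ for a monic $P$ of degree $e$, and that $b_i = f_i(\theta)$ with $\deg f_i < e$.

Finally, we choose distinct $\lambda_1, \ldots, \lambda_r \in F$ and let $s_j = [\lambda_j]^q$. These are constants with distinct residue classes, so their differences are units. Proposition~\ref{prop:formula} now gives the result. \qed

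\section{Norms of Milnor symbols}\label{sec:Milnor}
In this section, we prove the parts (1) and (2) of Theorem~\ref{thm:Main-2}. We fix $n \ge 2$ and write $T = T_n$, with $T(0) = 0$.

\subsection{Reduction to simple extensions}
We can not add a multiple of one entry of a Milnor symbol to another, as we did in Case~1 above. We use a deformation instead. This also takes care of the inseparable extensions.

\begin{lem}\label{lem:deform}
Let $L/F$ be a field extension of degree $e$, and let $x \in L^\times$. Let $K = F((u))$. Then there are an extension $K'/K$ of degree $e$ with uniformizer $u$ and residue field $L$, and a unit $\wt{x} \in K'$ lifting $x$, such that $K' = K(\wt{x})$.
\end{lem}

\begin{proof}
Let $\mathcal{O}$ be a complete discrete valuation ring with uniformizer $u$ and residue field $E$, and let $g \in E[t]$ be monic and irreducible. The monic lifts of $g$ to $\mathcal{O}[t]$ are Zariski dense among the monic polynomials of that degree over the fraction field. So there is a lift $\wt{g}$ with nonzero discriminant. The ring $\mathcal{O}[t]/(\wt{g})$ is then a complete discrete valuation ring with uniformizer $u$ and residue field $E[t]/(g)$. Its fraction field is separable of degree $\deg g$ over that of $\mathcal{O}$.

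We factor $L/F$ into simple extensions and apply this construction repeatedly. This yields a separable extension $K'/K$ of degree $e$ with uniformizer $u$ and residue field $L$. Let $z$ be an integral generator of $K'/K$, and let $y$ be any lift of $x$. For all but finitely many $k \ge 1$, the element $\wt{x} = y + u^k z$ has $e$ distinct conjugates, and hence generates $K'$.
\end{proof}

\subsection{The reciprocity step}

\begin{lem}\label{lem:step}
Let $L = F(\theta)$ be a finite extension with $\theta \ne 0$. Let $f_2, \ldots, f_n \in F(t)^\times$ be defined and nonzero at $\theta$. Let $\Sigma$ be the set of closed points of $\mathbb{A}^1_F$ at which some $f_i$ has a zero or a pole. Then there are symbols $\sigma_\infty \in K^M_n(F)$ and $\sigma_Q \in K^M_n(F(Q))$ for $Q \in \Sigma$ such that
\[
\Nm_{L/F}\{\theta, f_2(\theta), \ldots, f_n(\theta)\} = \sigma_\infty + \sum_{Q \in \Sigma} \Nm_{F(Q)/F}(\sigma_Q).
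\]
\end{lem}

\begin{proof}
Let $P$ be the minimal polynomial of $\theta$, and let
\[
\xi = \{P/P(0), t, f_2, \ldots, f_n\} \in K^M_{n+1}(F(t)).
\]
The residue of $\xi$ at the point $P = 0$ is $\{\theta, f_2(\theta), \ldots, f_n(\theta)\}$. Its residue at $t = 0$ vanishes by Lemma~\ref{lem:residue}, because the first entry takes the value $1$ there. All other nonzero residues occur in $\Sigma \cup \{\infty\}$, and they are symbols by the same lemma. The assertion follows from (N2), with $\sigma_Q = -\partial_Q \xi$.
\end{proof}

\begin{lem}\label{lem:T}
The function $T$ is increasing and satisfies $T(a) + T(b) \le T(a+b)$. For $e \ge 1$, we have
\[
T(e) = 1 + (n-1)\big( T(\lfloor e/2 \rfloor) + T(\lfloor (e-1)/2 \rfloor) \big).
\]
\end{lem}

\begin{proof}
The first assertions hold because the summands in \eqref{eqn:T} are positive and non-decreasing. For the last one, note that the summands of index $2i$ and $2i+1$ are both $n-1$ times the summand of index $i$, for all $i \ge 1$.
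\end{proof}

\subsection{The proof of Theorem~\ref{thm:Main-2}(1) and (2)}
We prove (1) by induction on $e$, for all fields $F$ simultaneously. The case $e = 1$ is clear. Let $e \ge 2$ and $\sigma = \{x_1, \ldots, x_n\}$. By Lemmas~\ref{lem:deform} and~\ref{lem:special}, we can assume that $\theta = x_1$ generates $L$.

For $k < e$, let $U_k \subset L$ be the $F$-span of $1, \theta, \ldots, \theta^k$. Let $a = \lfloor e/2 \rfloor$ and $b = \lfloor (e-1)/2 \rfloor$. We have $a, b < e$ and $a + b = e-1$. For $2 \le i \le n$, the dimensions of $U_a$ and $x_iU_b$ add up to $e+1$. Hence these subspaces have a common nonzero element. In other words,
\[
x_i = g_i(\theta)/h_i(\theta), \quad \text{with } g_i, h_i \in F[t], \ \deg g_i \le a, \ \deg h_i \le b.
\]

We apply Lemma~\ref{lem:step} with $f_i = g_i/h_i$. Every $Q \in \Sigma$ has degree less than $e$, so that $\ell(\Nm_{F(Q)/F}(\sigma_Q)) \le T(\deg Q)$ by induction. By Lemma~\ref{lem:T}, the zeros of $g_i$ together contribute at most $T(a)$ symbols, and those of $h_i$ at most $T(b)$. We conclude that
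\[
\ell(\Nm_{L/F}(\sigma)) \le 1 + (n-1)(T(a) + T(b)) = T(e).
\]

We now prove (2). If all $x_i$ lie in $F$, then $\Nm_{L/F}(\sigma) = e\{x_1, \ldots, x_n\}$ is a symbol. Otherwise, we can assume that $\theta = x_1 \notin F$. The hypothesis on $F$ implies that $L = F(\theta)$. We write $x_i = f_i(\theta)$ with $f_i \in F[t]$ and $\deg f_i \le e-1$. By the hypothesis again, each $f_i$ splits into linear factors. Hence $\Sigma$ consists of at most $(n-1)(e-1)$ rational points, and Lemma~\ref{lem:step} gives the bound. \qed

\section{The lower bounds}\label{sec:Lower}
In this section, we complete the proofs of the main results. We begin with a statement in multilinear algebra, and then apply it to the generic symbol.

\subsection{The rank of the trace of the determinant}
Let $W$ be a finite-dimensional vector space over a field $F$. An alternating $k$-form on $W$ is \emph{decomposable} if it equals
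\[
\varphi_1 \wedge \cdots \wedge \varphi_k \colon (w_1, \ldots, w_k) \mapsto \det(\varphi_i(w_j))
\]
for some linear forms $\varphi_i$. The restriction of a decomposable form to a subspace is decomposable. For $k \ge 2$, so is its contraction $\iota_w$ with a vector $w$. Indeed, elementary operations on the $\varphi_i$ reduce us, up to a sign, to the case where $\varphi_i(w) = 0$ for $i > 1$. The contraction is then $\varphi_1(w)\, \varphi_2 \wedge \cdots \wedge \varphi_k$.

\begin{lem}\label{lem:rank}
Let $L/F$ be a separable field extension of degree $e$. Let $W$ be an $L$-vector space of dimension $k \ge 1$, and let $\Delta \colon W^k \to L$ be a nonzero $L$-multilinear alternating form. Suppose that $\Tr_{L/F} \circ \Delta$ is a sum of $r$ decomposable forms on the $F$-vector space $W$. Then $r \ge (k-1)(e-1)+1$.
\end{lem}

\begin{proof}
We use induction on $k$. Since $\Delta$ is surjective and $\Tr_{L/F} \ne 0$, the form $\Tr_{L/F} \circ \Delta$ is nonzero. This proves the case $k = 1$.

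Let $k \ge 2$, and write $\Tr_{L/F} \circ \Delta = \omega_1 + \cdots + \omega_r$ with each $\omega_j$ decomposable. Let $h = \min(r, e-1)$. The forms $\omega_1, \ldots, \omega_h$ involve at most $kh$ linear forms, and $kh < ke = \dim_F W$. Hence these linear forms have a common zero $w \ne 0$. In particular, $\iota_w \omega_j = 0$ for $j \le h$.

As $L$ is a field, we can write $W = Lw \oplus W'$ for an $L$-subspace $W'$ of dimension $k-1$. The form $\Delta' = (\iota_w \Delta)|_{W'}$ is nonzero, and
\[
\Tr_{L/F} \circ \Delta' = \sum_{j > h} (\iota_w \omega_j)|_{W'}
\]
is a sum of $r-h$ decomposable forms. By induction, $r - h \ge (k-2)(e-1)+1$. In particular $r > h$, so that $h = e-1$. The lemma follows.
\end{proof}

\subsection{Generic elements}\label{sec:Generic}
Let $L_0/F_0$ be a separable extension with basis $\epsilon_1, \ldots, \epsilon_e$, and let $k \ge 1$. We take indeterminates $u_{ij}$ for $1 \le i \le k$ and $1 \le j \le e$, and we let
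\[
F = F_0(u_{ij}), \qquad L = L_0 \otimes_{F_0} F = L_0(u_{ij}), \qquad x_i = \sum_{j=1}^e u_{ij}\epsilon_j \in L^\times.
\]

\begin{prop}\label{prop:generic}
Let $F'/F$ be a separable algebraic extension such that $L' = L \otimes_F F'$ is a field, and let $c \in (L')^\times$. Suppose that $\Tr(c\, dx_1 \wedge \cdots \wedge dx_k) \in \Omega^k_{F'}$ is a sum of $r$ products of $1$-forms. Then $r \ge (k-1)(e-1)+1$.
\end{prop}

\begin{proof}
Let $W = \Der_{F_0}(F')$. This $F'$-vector space has the basis $\partial/\partial u_{ij}$. Every $D \in W$ extends uniquely to a derivation of $L'$, and the extension kills $L_0$. It follows that $Dx_i = \sum_j D(u_{ij})\epsilon_j$. Hence $D \mapsto (Dx_1, \ldots, Dx_k)$ is an $F'$-linear isomorphism $W \xrightarrow{\simeq} (L')^k$.

Every element of $\Omega^k_{F'}$ defines an alternating $k$-form on $W$, and a product of $1$-forms defines a decomposable one. For $\omega \in \Omega^k_{L'} = L' \otimes_{F'} \Omega^k_{F'}$, we have
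\[
\Tr(\omega)(D_1, \ldots, D_k) = \Tr_{L'/F'}\big(\omega(D_1, \ldots, D_k)\big),
\]
as one checks on pure tensors. So the form in the statement defines the form $\Tr_{L'/F'} \circ (c \cdot \det)$ on $(L')^k$. We now apply Lemma~\ref{lem:rank}.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:Main-1}(2) and~\ref{thm:Main-2}(3)}\label{sec:End}
For Theorem~\ref{thm:Main-1}(2), we take $k = n+1$ in \S\ref{sec:Generic} and let
\[
\sigma = x_1\, dx_2 \wedge \cdots \wedge dx_{n+1} \in \Omega^n_L.
\]
Suppose that $\Tr(\sigma) = \sum_{j=1}^r a_j\, db_{j1} \wedge \cdots \wedge db_{jn}$. Since the trace commutes with $d$, we get
\[
\Tr(dx_1 \wedge \cdots \wedge dx_{n+1}) = \sum_{j=1}^r da_j \wedge db_{j1} \wedge \cdots \wedge db_{jn}.
\]
Proposition~\ref{prop:generic} shows that $r \ge n(e-1)+1$. In positive characteristic, the symbol $[x_1]\, d[x_2] \wedge \cdots \wedge d[x_{n+1}] \in W_m\Omega^n_L$ maps to $\sigma$ under \eqref{eqn:dRW}. Its trace therefore has length at least $n(e-1)+1$ as well.

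For Theorem~\ref{thm:Main-2}(3), we take $k = n$ and $\sigma = \{x_1, \ldots, x_n\}$. By (N4) and \eqref{eqn:dlog}, we have
\[
\dlog \big(\Nm_{L/F}(\sigma)_{F'}\big) = \Tr\big((x_1 \cdots x_n)^{-1}\, dx_1 \wedge \cdots \wedge dx_n\big) \in \Omega^n_{F'}.
\]
The map $\dlog$ takes symbols to products of $1$-forms. In characteristic $p$, it factors through $K^M_n/p$. The assertion thus follows from Proposition~\ref{prop:generic}. \qed

\begin{remk}
The truncated big de Rham-Witt complex of a field is a finite product of copies of $\Omega^\bullet$ in characteristic zero, and of complexes $W_m\Omega^\bullet$ in characteristic $p$, with the differentials rescaled by units (see \cite[Theorem~1.11, Remark~1.12]{R}). A tuple of symbols is a symbol in the product. Hence Theorem~\ref{thm:Main-1} holds for the big de Rham-Witt complex too.
\end{remk}

\section{Applications}\label{sec:Appln}
We now derive the consequences stated in the introduction.

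\subsection{Kato-Milne cohomology}
Let $F$ be a field of characteristic $p > 0$, and let
\[
H^{n+1}_{p^m}(F) = H^1_{\text{\'et}}(F, W_m\Omega^n_{\log}).
\]
We write $\sR$, $\sF$ and $\sV$ for the restriction, Frobenius and Verschiebung operators. By \cite[\S 1, Lemme~2]{CSS}, the group $H^{n+1}_{p^m}(F)$ is the cokernel of
\[
1 - \sF \colon W_m\Omega^n_F \to W_m\Omega^n_F/d\sV^{m-1}\Omega^{n-1}_F.
\]
It is thus a quotient of $W_m\Omega^n_F$ in which $\sR\omega$ and $\sF\omega$ have the same class, for all $\omega \in W_{m+1}\Omega^n_F$. The quotient map is a connecting homomorphism in Galois cohomology. So the corestriction along a separable extension is induced by the trace. The symbols of $H^{n+1}_{p^m}(F)$ are, as usual, the classes of the forms $a \dlog[b_1] \wedge \cdots \wedge \dlog[b_n]$ with $a \in W_m(F)$ and $b_i \in F^\times$.

\begin{cor}\label{cor:KM}
Let $m, n \ge 1$, and let $L/F$ be a separable extension of degree $e$. Then the corestriction of every symbol of $H^{n+1}_{p^m}(L)$ is a sum of $m^n(n(e-1)+1)$ symbols. For every $e$, there is an example which needs at least $(e+n)/(n+1)$ symbols.
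\end{cor}

\begin{proof}
By Theorem~\ref{thm:Main-1}, it suffices for the upper bound to show that the class of a form $a\, db_1 \wedge \cdots \wedge db_n$ with $a, b_i \in W_m(F)$ is a sum of $m^n$ symbols. Each $b_i$ is a sum of $m$ elements $\sV^j[c]$ with $0 \le j < m$. So the form is a sum of $m^n$ forms
\[
a\, d\sV^{j_1}[c_1] \wedge \cdots \wedge d\sV^{j_n}[c_n],
\]
and we may discard those in which some $c_i$ is zero. Such a form is $\sR^m\omega$, where $\omega \in W_{2m}\Omega^n_F$ is given by the same expression with a lift of $a$. Since $\sR$ and $\sF$ commute, it has the same class as $\sF^m\omega$. But $\sF$ is multiplicative, and
\[
\sF^m d\sV^j[c] = \sF^{m-j} d[c] = [c]^{p^{m-j}} \dlog[c].
\]
Hence the class of $\sF^m\omega$ is a symbol.

For the lower bound, we take $k = n+1$ in \S\ref{sec:Generic}, and the symbol $[x_1] \dlog[x_2] \wedge \cdots \wedge \dlog[x_{n+1}]$. By restriction, we can assume that $m = 1$. Over $\overline{F}_0(u_{ij})$, the conjugates of the $x_i$ form a system of $(n+1)e$ independent variables. So the corestriction becomes the generic sum of $e$ symbols. By McKinnie \cite{McKinnie}, this class does not descend to any subfield of transcendence degree less than $e+n$ over $\overline{F}_0$. On the other hand, a sum of $r$ symbols descends to the subfield generated by its $r(n+1)$ entries. We get $r(n+1) \ge e+n$.
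\end{proof}

The corollary determines the order of growth in $e$. We do not claim that its constants are optimal.

\subsection{Additive $0$-cycles}
Let $F$ be a field and $n \ge 1$. The additive Chow group $\TH^{n+1}(F, n+1; 1)$ is generated by the closed points of
\[
X_n = \mathbb{G}_m \times (\mathbb{P}^1_F \setminus \{0, 1, \infty\})^n.
\]
There is an isomorphism $\TH^{n+1}(F, n+1; 1) \simeq \Omega^n_F$ which takes a point $(a, b_1, \ldots, b_n)$ to the trace of $a^{-1} \dlog b_1 \wedge \cdots \wedge \dlog b_n$ from its residue field. This is due to Bloch-Esnault \cite{BE} and R\"ulling \cite[Theorem~3.20]{R}. For characteristic $2$, see R\"ulling's appendix to the paper \cite{KP} of Krishna and Park.

\begin{cor}\label{cor:cycles}
Every separable closed point of degree $e$ on $X_n$ is equivalent in $\TH^{n+1}(F, n+1; 1)$ to a sum of at most $n(e-1)+1$ rational points. In every characteristic, this bound is optimal for all $n$ and $e$.
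\end{cor}

\begin{proof}
The class of a rational point is a symbol, and every nonzero symbol is the class of a rational point. So the bound follows from Theorem~\ref{thm:Main-1}(1). For the optimality, we take $k = n+1$ in \S\ref{sec:Generic} and the point $((x_1 \cdots x_{n+1})^{-1}, x_2, \ldots, x_{n+1})$. Its residue field is $L$, because $x_2$ has $e$ distinct conjugates. Its class is the form $\Tr(\sigma)$ of \S\ref{sec:End}.
\end{proof}

\subsection{Special fields}
Let $p$ be a prime. A field is \emph{$p$-special} if the degrees of all its finite extensions are powers of $p$.

\begin{cor}\label{cor:special}
Let $n \ge 2$, and let $L/F$ be an extension of degree $p$ of a $p$-special field. Then the norm of every symbol in $K^M_n(L)$ is a sum of $(n-1)(p-1)+1$ symbols. This bound is optimal, both in characteristic $0$ and in characteristic $p$.
\end{cor}

\begin{proof}
The bound is Theorem~\ref{thm:Main-2}(2). For the optimality, we take $L/F$ as in Theorem~\ref{thm:Main-2}(3), with $e = p$ and of characteristic $0$ or $p$. Let $F'$ be the fixed field, in a separable closure, of a pro-$p$ Sylow subgroup of the absolute Galois group of $F$. Then $F'$ is $p$-special. All finite subextensions of $F'/F$ have degree prime to $p$, so that $L \otimes_F F'$ is a field. Theorem~\ref{thm:Main-2}(3) therefore applies over $F'$.
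\end{proof}

\subsection{Galois cohomology}
Differential forms do not detect $K^M_n/p$ in characteristic zero. Nevertheless, the lower bound can be lifted from characteristic $p$.

\begin{cor}\label{cor:Galois}
Let $p$ be a prime, $n \ge 2$ and $e \ge 1$. There are a field $K$ of characteristic zero containing the $p$-th roots of unity, an extension $K'/K$ of degree $e$, and a symbol in $H^n(K', \mu_p^{\otimes n})$ whose corestriction is not a sum of fewer than $(n-1)(e-1)+1$ symbols.
\end{cor}

\begin{proof}
We take $L/F$ of characteristic $p$ and $\{x_1, \ldots, x_n\}$ as in Theorem~\ref{thm:Main-2}(3). Let $K$ be obtained from the fraction field of a Cohen ring of $F$ by adjoining the $p$-th roots of unity. It is a complete discretely valued field with residue field $F$. Let $K'/K$ be the unramified extension with residue field $L$, and let $\wt{x}_i \in K'$ be units lifting the $x_i$.

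By Lemma~\ref{lem:special}, the class of $\Nm_{K'/K}\{\wt{x}_1, \ldots, \wt{x}_n\}$ in $K^M_n(K)/p$ has length at least $(n-1)(e-1)+1$. The Galois symbol $K^M_n(K)/p \to H^n(K, \mu_p^{\otimes n})$ takes norms to corestrictions (see \cite[\S 7.5]{GS}). It is an isomorphism for our field $K$ by \cite[Theorem~5.12]{BK}. The corollary follows.
\end{proof}

\end{document}
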